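\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Ang}{\operatorname{Ang}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Volume Cocycles and Angles Between Intermediate Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which numbers occur as angles between two intermediate subfactors $P,Q$ of an irreducible, finite-index inclusion $N\subset M$ of II$_1$ factors. Grossman and Jones asked whether these angles are quantized. We show that they are not: every $\theta\in(0,\pi/2)$ is the smallest nontrivial angle of a quadrilateral of hyperfinite factors, and the angles already vary continuously at the fixed index $[M:N]=192$.

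We also prove restrictions on the set of angles of a single noncommuting quadrilateral: each nontrivial angle exceeds $\frac{2}{3[P:N]}$, and the largest exceeds $\pi/6$.
\end{abstract}

\section{Introduction}

If a finite group $G$ acts outerly on a II$_1$ factor $M$, the conditional expectation onto a factor between $M^G$ and $M$ is the average over a subgroup. The relative position of two such factors is therefore described by rational matrices, and only countably many positions are possible. An irreducible subfactor of finite index is often regarded as a quantum analogue of a finite group, and much of the finiteness of Galois theory survives in this setting. Intermediate subfactors correspond to biprojections in a finite-dimensional algebra \cite{Bi}, and Watatani proved that there are only finitely many of them \cite{W}. One would like to know whether their relative positions also remain discrete.

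The basic invariant of the position of $P$ and $Q$ is the \textit{set of angles} of Sano and Watatani \cite{SW}, which records the spectrum of $E_PE_QE_P$. Jones and Xu showed that this set is finite exactly when $P\cap Q$ has finite index \cite{JX}. In the introduction to \cite{GJ}, Grossman and Jones posed the \textit{angle quantization problem}: determine the angle values which are allowed when $P\cap Q\subset M$ is irreducible with finite index. They suggested that these might form a discrete countable family, at least near $0$ and near $\pi/2$.

The known results support this expectation. Grossman and Jones showed that if the four elementary inclusions are supertransitive, the only nontrivial values are $\pi/3$ and $\cos^{-1}(\sqrt2-1)$. Grossman \cite{G} solved the problem for $[P:N],[Q:N]<4$, where the values are
$$\cos^{-1}\frac{1}{4\cos^2\frac{\pi}{2k}-1},\qquad k=3,4,5,\dots$$
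Grossman and Izumi \cite{GI} classified the noncommuting quadrilaterals whose four indices are at most $4$, and computed the angles coming from $\alpha$-induction and asymptotic inclusions. A rigidity theorem for a different notion of angle was proved in \cite{BDLR}. Continuously varying angles do appear for pairs of spin model subfactors \cite{BGG}, but there the intersection is reducible and the two subfactors are conjugate by a unitary in its relative commutant. In the irreducible case it was not known, as far as we are aware, whether the set of values is countable.

In this paper we solve the problem with no restriction on the indices or the standard invariants. Here and below we disregard the trivial angles $0$ and $\pi/2$.

\begin{theorem}\label{main}
Let $0<\theta<\pi/2$.\\
(i) There is an irreducible finite-index quadrilateral of hyperfinite II$_1$ factors whose smallest angle is $\theta$.\\
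(ii) There is such a quadrilateral with $[M:P]\le 6$ and $[M:Q]\le 8$ which has $\theta$ among its angles.\\
(iii) If $\cos^2\theta\le 2/3$, then in (ii) one can take $[M:P]=3$, $[M:Q]=4$ and $[M:N]=192$.
\end{theorem}

Thus quantization fails near $\pi/2$ even at a fixed index. Near $0$ our examples have large index and many angles. This is unavoidable.

\begin{theorem}\label{restrict}
Let $P$ and $Q$ be intermediate subfactors of an irreducible finite-index inclusion $N\subset M$, and let $\theta$ be an angle between them.\\
(i) We have $\theta>\displaystyle\frac{2}{3[P:N]}$.\\
(ii) Let $\theta'$ be the next larger angle, or $\pi/2$ if there is none. Then
$$\cos\theta\,(\cos\theta-\cos\theta')\le 5(1-\cos\theta).$$
In particular the largest angle is greater than $\pi/6$.
\end{theorem}

Our basic examples are group-type subfactors of the kind introduced by Bisch and Haagerup \cite{BH}. The standard invariant of such a subfactor is known to depend on a $3$-cocycle of the ambient group (see for instance \cite{BDGR}). We take an infinite group of affine motions, and the cocycle $e^{it\,\mathrm{vol}}$ given by the signed volume of a tetrahedron. For the rotation group of the tiling of $\mathbb R^3$ by cubes, the factors $N$, $P$ and $Q$ are associated to the vertices, the cubes and the squares. The four cubes and four squares around an edge form a cycle, and the cocycle inserts a phase into this cycle which changes the spectrum of $E_PE_QE_P$. A second example, built from tetrahedra, makes the smallest angle move. Two constructions with tensor powers then spread these intervals of values over all of $(0,\pi/2)$.

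Theorem \ref{restrict} is proved by adapting to subfactors the commutator method of Harrell and Stubbe \cite{HS} for universal eigenvalue inequalities. Irreducibility plays the part of homogeneity in the estimates of Li \cite{Li} for homogeneous manifolds.

\section{Background}
\subsection{Intermediate subfactors}

We use the notation of \cite{J2}. Let $N\subset M$ be a finite-index inclusion of II$_1$ factors which is \textit{irreducible}, i.e.\ $N'\cap M=\mathbb C$. Every von Neumann algebra $P$ between $N$ and $M$ is then a factor. We write $E_P$ for the trace-preserving expectation onto $P$, and $e_P$ for the projection of $L^2(M)$ onto $L^2(P)$. This projection commutes with $P$ and lies in the finite-dimensional algebra $N'\cap M_1$, where $M_1=\langle M,e_N\rangle$ is the basic construction. Let $\tr$ be the normalized trace of $M$, and let $\Tr$ be the trace of $M_1$ with $\Tr(e_N)=1$. Then $\Tr(e_P)=[P:N]$.

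\begin{lemma}\label{factorize}
If $T\in N'\cap M_1$ and $a\in M$, then $\Tr(Ta)=\Tr(T)\tr(a)$.
\end{lemma}
\begin{proof}
The element $E_M(T)$ commutes with $N$, so it is a scalar.
\end{proof}

Two intermediate subfactors $P,Q$ form a \textit{quadrilateral} if $P\cap Q=N$ and $P\vee Q=M$. Any pair of intermediate subfactors generates a quadrilateral $P\cap Q\subset P,Q\subset P\vee Q$, which is again irreducible with finite index. If $M$ is hyperfinite then so are these four factors, since by \cite{C} every II$_1$ subfactor of the hyperfinite II$_1$ factor $R$ is hyperfinite.

\subsection{Angles}

\begin{definition}\textbf{(Sano-Watatani)}
A number $\theta\in(0,\pi/2)$ is an angle between $P$ and $Q$ if $\cos^2\theta$ is in the spectrum of $e_Pe_Qe_P$. The set of these numbers is denoted by $\Ang(P,Q)$.
\end{definition}

This set is finite, and it is empty iff $e_P$ and $e_Q$ commute. It does not change when we pass to the quadrilateral generated by $P$ and $Q$.

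By the structure theorem for two projections \cite{Ha}, $L^2(M)$ is the orthogonal sum of an invariant subspace on which $e_P$ and $e_Q$ commute and of invariant planes, on each of which they project onto two lines meeting at an angle in $\Ang(P,Q)$. Put
$$U(P,Q)=(2e_Q-1)(2e_P-1).$$

\begin{lemma}\label{twoproj}
(i) A number $\theta\in(0,\pi/2)$ is in $\Ang(P,Q)$ iff $e^{2i\theta}$ is an eigenvalue of $U(P,Q)$, and then $e^{-2i\theta}$ is an eigenvalue too.\\
(ii) If $[P:N]\ne[Q:N]$, then $-1$ is an eigenvalue of $U(P,Q)$.\\
(iii) If $P\cap Q=N$ and $\theta$ is the smallest angle, then $\|(e_P+e_Q)(1-e_N)\|=1+\cos\theta$.
\end{lemma}
\begin{proof}
On a plane with angle $\theta$, the operator $U(P,Q)$ is a rotation by $2\theta$ and $e_P+e_Q$ has eigenvalues $1\pm\cos\theta$. This gives (i) and (iii). For (ii), the traces of $e_P\wedge(1-e_Q)$ and $e_Q\wedge(1-e_P)$ differ by $[P:N]-[Q:N]$, and $U(P,Q)=-1$ on the ranges of both.
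\end{proof}

\subsection{Group kernels and twisted crossed products}

Every scalar $3$-cocycle is the obstruction of a group of outer symmetries of $R$. This is \cite[Theorem 2.5]{J1}; see also \cite[Section 2]{EG}.

\begin{theorem}\label{kernel}\textbf{(Jones)}
Let $\Gamma$ be a countable group and $\omega\in Z^3(\Gamma,\mathbb T)$ a normalized $3$-cocycle. There are automorphisms $\alpha_g$ of $R$, outer for $g\neq1$, and unitaries $u(g,h)\in R$, such that $\alpha_1=\mathrm{id}$, $u(1,g)=u(g,1)=1$, and
\begin{align*}
\alpha_g\alpha_h&=\Ad u(g,h)\circ\alpha_{gh},\\
u(g,h)u(gh,k)&=\omega(g,h,k)\,\alpha_g(u(h,k))\,u(g,hk).
\end{align*}
\end{theorem}

A \textit{cocycle action} of $\Gamma$ on a von Neumann algebra $\mathcal A$ is a normalized family of automorphisms $\beta_g$ and unitaries $\tilde u(g,h)$ satisfying these two identities with $\omega=1$. Its \textit{twisted crossed product} \cite{Su} is generated by $\mathcal A$ and unitaries $v_g$ with
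$$v_1=1,\qquad v_gav_g^*=\beta_g(a),\qquad v_gv_h=\tilde u(g,h)v_{gh}.$$
There is a faithful normal expectation $E$ onto $\mathcal A$ with $E(v_g)=0$ for $g\ne1$, and an element $T$ is determined by its Fourier coefficients $E(Tv_g^*)$. An invariant semifinite trace on $\mathcal A$, composed with $E$, gives a trace on the crossed product.

\section{Intermediate subfactors coming from reflection groups}
\subsection{The groups}

Let $\Pi\subset\mathbb R^3$ be either the cube $[-1,1]^3$ or the tetrahedron with vertices $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. We treat the two cases together. Let $G$ be the group of linear symmetries of $\Pi$, and $K$ its subgroup of rotations.

We identify a vertex of $\Pi$ with the set $I$ of the three faces containing it, and an edge with the set $J$ of the two faces containing it. So $I$ is an endpoint of $J$ iff $J\subset I$. Let $X$ be the set of pairs $(I,J)$ with $J\subset I$. The group $K$ acts simply transitively on $X$. We write $z_I$, $z_J$ and $z_f$ for the barycenters of a vertex $I$, an edge $J$ and a face $f$.

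We choose a set $\Sigma$ of Euclidean metrics on $\mathbb R^3$ which is permuted by $G$. For the cube, $\Sigma$ consists of the standard metric. For the tetrahedron it consists of the three metrics
$$x_1^2+x_2^2+x_3^2-\tfrac12x_s^2,\qquad s=1,2,3,$$
in each of which two dihedral angles of $\Pi$ equal $\pi/2$ and four equal $\pi/3$. Let $r_f^s$ be the affine reflection in the face $f$ with respect to $s\in\Sigma$. For fixed $s$ these reflections are the standard generators of an affine Coxeter group, of type $\tilde A_1\times\tilde A_1\times\tilde A_1$ for the cube and of type $\tilde A_3$ for the tetrahedron.

Let $V=(\mathbb R^3)^\Sigma$, with origin $o$, and embed $\mathbb R^3$ diagonally in $V$. Let $r_f$ be the affine map of $V$ which acts by $r_f^s$ in the coordinate $s$, and let $W$ be the group generated by the $r_f$. We let $\gamma\in G$ act on $V$ by $(\gamma a)_{\gamma s}=\gamma a_s$. Then $\gamma r_f\gamma^{-1}=r_{\gamma f}$, so $W\rtimes G$ acts affinely on $V$. Consider the alternating form
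$$\Omega(a,b,c)=\sum_{s\in\Sigma}\det(a_s,b_s,c_s).$$
The linear part of $r_f$ multiplies $\Omega$ by $-1$, and $\gamma\in G$ multiplies it by $\det\gamma$.

\begin{definition}
$\Gamma$ is the subgroup of index two in $W\rtimes G$ consisting of the elements whose linear parts preserve $\Omega$. For $g=w\gamma\in\Gamma$, with $w\in W$ and $\gamma\in G$, we write $\bar g=\gamma$.
\end{definition}

If $A$ is a vertex or an edge, let $W_A$ be the group generated by the $r_f$ with $f\in A$, and define the subset
$$\Gamma_A=\{w\gamma\in\Gamma: w\in W_A\}.$$
It has $|W_A||K|$ elements, and $K\subset\Gamma_J\subset\Gamma_I$ when $J\subset I$. Since $W_A$ fixes $z_A$ and $\gamma W_A\gamma^{-1}=W_{\gamma A}$, every $g\in\Gamma_A$ satisfies
\begin{equation}\label{move}
g^{-1}z_A=z_{\bar g^{-1}A},\qquad g^{-1}\in\Gamma_{\bar g^{-1}A},\qquad g\,\Gamma_{\bar g^{-1}A}\subset\Gamma_A.
\end{equation}

\begin{lemma}\label{parabolic}
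Let $A$ be a vertex or an edge. Then $W_A$ is finite, and $r_f\in W_A$ iff $f\in A$. If $J$ is an edge with $J\not\subset A$, then every element of $W_J\cap W_A$ is either $1$ or one of the $r_f$.
\end{lemma}
\begin{proof}
In each coordinate $s$, the image of $W_A$ is a finite standard parabolic subgroup of a Coxeter group, so $W_A$ is finite. The intersection of two standard parabolic subgroups is generated by their common generators \cite[Section 5.5]{Hu}. This gives the second claim. For the third, let $w\in W_J\cap W_A$. If $J\cap A$ is empty then $w=1$. Otherwise $J\cap A=\{f\}$, and each coordinate of $w$ is $1$ or $r_f^s$. The linear parts of all the coordinates have the same determinant, so $w=1$ or $w=r_f$.
\end{proof}

\subsection{The twisted subfactor, and a pair of intermediate subfactors}\label{construction}

Fix $t\in\mathbb R$, and for four points of $V$ put
$$\chi(a_0,a_1,a_2,a_3)=\exp\big(it\,\Omega(a_1-a_0,a_2-a_0,a_3-a_0)\big).$$
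This function is $\Gamma$-invariant, and it equals $1$ when two of its arguments coincide. Expanding the exponent shows that it is $it$ times the simplicial coboundary of $\Omega$. Hence
\begin{multline}\label{five}
\chi(a_1,a_2,a_3,a_4)\,\chi(a_0,a_1,a_3,a_4)\,\chi(a_0,a_1,a_2,a_3)\\
=\chi(a_0,a_2,a_3,a_4)\,\chi(a_0,a_1,a_2,a_4).
\end{multline}
For $g,h,k\in\Gamma$, $z\in V$ and $(I,J)\in X$ define
\begin{align*}
\omega(g,h,k)&=\chi(o,go,gho,ghko),\\
c_z(g,h)&=\chi(z,o,go,gho),\\
b_{I,J}(g)&=\chi(z_J,z_I,o,go).
\end{align*}
By (\ref{five}) and invariance, $\omega$ is a normalized $3$-cocycle. Applying (\ref{five}) to the points $z,o,go,gho,ghko$ gives
\begin{equation}\label{cid}
\omega(g,h,k)\,c_z(gh,k)\,c_z(g,h)=c_{g^{-1}z}(h,k)\,c_z(g,hk).
\end{equation}
Applying it to $z_J,z_I,o,go,gho$ and using (\ref{move}) gives, for $g\in\Gamma_J$,
\begin{equation}\label{bid}
c_{z_I}(g,h)\,b_{\bar g^{-1}I,\bar g^{-1}J}(h)\,b_{I,J}(g)=c_{z_J}(g,h)\,b_{I,J}(gh).
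\end{equation}

Choose $\alpha$ and $u$ for $\omega$ as in \ref{kernel}. Let $V_0\subset V$ be the $\Gamma$-orbit of the points $z_I$, and let $\Gamma$ act on the countable set $Y=V_0\times X$ by $g(z,x)=(gz,\bar gx)$. On $\mathcal A=R\otimes\ell^\infty(Y)$, let $\beta_g$ be the tensor product of $\alpha_g$ with translation by $g$. Let $\tilde u(g,h)\in\mathcal A$ be the unitary whose value at $(z,x)$ is $c_z(g,h)u(g,h)$. By (\ref{cid}) the factors $\omega$ cancel, so $(\beta,\tilde u)$ is a cocycle action. We work inside its twisted crossed product, with the trace coming from the trace of $R$ and the counting measure on $Y$.

For $x=(I,J)\in X$, let $\delta_x\in\ell^\infty(Y)$ be the characteristic function of the point $(z_I,x)$. For $g\in\Gamma_I$ put $m(x,g)=\delta_xv_g$. By (\ref{move}) this also equals $v_g\delta_{\bar g^{-1}x}$. Next put
\begin{align*}
p(I,g)&=\sum_{J\subset I}m((I,J),g) &&(g\in\Gamma_I),\\
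q(J,g)&=\sum_{I\supset J}b_{I,J}(g)\,m((I,J),g) &&(g\in\Gamma_J),\\
n(k)&=\sum_{x\in X}m(x,k) &&(k\in K).
\end{align*}

\begin{definition}
$M$, $P$, $Q$ and $N$ are the left $R$-modules spanned by the elements $m(x,g)$, $p(I,g)$, $q(J,g)$ and $n(k)$ respectively.
\end{definition}

\begin{proposition}\label{factors}
These four spaces are hyperfinite II$_1$ factors with the common unit $n(1)$. We have $N\subset P,Q\subset M$ and $N'\cap M=\mathbb C$, and
$$[M:N]=|X||W_I|,\qquad [M:P]=3,\qquad [M:Q]=\frac{2|W_I|}{|W_J|}.$$
\end{proposition}
\begin{proof}
For $a\in R$ we have $m(x,g)a=\alpha_g(a)m(x,g)$, so the four spaces are $R$-bimodules. The product $m(x,g)m(y,h)$ is zero unless $y=\bar g^{-1}x$, and for $x=(I,J)$ we have
$$m(x,g)\,m(\bar g^{-1}x,h)=c_{z_I}(g,h)u(g,h)\,m(x,gh).$$
Here $gh\in\Gamma_I$ by (\ref{move}). Summing these relations, and using (\ref{bid}) in the second line, we find
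\begin{align*}
p(I,g)\,p(\bar g^{-1}I,h)&=c_{z_I}(g,h)u(g,h)\,p(I,gh),\\
q(J,g)\,q(\bar g^{-1}J,h)&=c_{z_J}(g,h)u(g,h)\,q(J,gh),\\
n(k)\,n(k')&=u(k,k')\,n(kk').
\end{align*}
All other products of two $p$'s or two $q$'s vanish. So the four spaces are algebras. Since $K$ fixes $o$, we have $b_{I,J}(k)=1$ and
$$n(k)=\sum_Ip(I,k)=\sum_Jq(J,k)\qquad(k\in K).$$
Hence $N\subset P\cap Q$, and $n(1)=\sum_x\delta_x$ is the common unit.

Let $v=q(J,g)$ and $v'=q(\bar g^{-1}J,g^{-1})$. These are partial isometries with $vv^*=q(J,1)$ and $v^*v=v'v'^*$. Since $c_z(g,g^{-1})=1$, we have $vv'=vv^*u(g,g^{-1})$. Multiplying on the left by $v^*$ gives $v^*=v'u(g,g^{-1})^*\in Q$. The same argument shows that $M$, $P$ and $N$ are self-adjoint.

Each of the four algebras is weakly closed. Indeed it is defined by requiring the $g$-th Fourier coefficient to lie in the tensor product of $R$ with a finite-dimensional subspace of $\ell^\infty(Y)$, which is zero for all but finitely many $g$. As $n(1)$ has finite trace, we have four finite von Neumann algebras containing $Rn(1)\cong R$.

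Suppose that $T=\sum a_{x,g}m(x,g)$ commutes with $N$. Then $aa_{x,g}=a_{x,g}\alpha_g(a)$ for all $a\in R$. By outerness $a_{x,g}=0$ for $g\ne1$, and each $a_{x,1}$ is a scalar. Now $n(k)\delta_xn(k)^*=\delta_{kx}$ and $K$ is transitive on $X$, so $T$ is a scalar. Thus $N'\cap M=\mathbb C$ and all four algebras are II$_1$ factors.

Let $\mathcal G$ be the finite set of pairs $(x,g)$ for which $m(x,g)$ is defined. The map $a\,m(x,g)\mapsto|X|^{-1/2}a\otimes(x,g)$ is a unitary isomorphism of left $R$-modules
\begin{equation}\label{ltwo}
L^2(M)\cong L^2(R)\otimes\ell^2(\mathcal G).
\end{equation}
So the index of $R$ in each of the four factors is the number of spanning elements. There are $|X|/3$ vertices and $|X|/2$ edges, and the index formulas follow. Finally $M$ is contained in the commutant of the right action of $R$ on $L^2(M)$, which is a finite amplification of $R$. Hence $M$ and its subfactors are hyperfinite.
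\end{proof}

\subsection{Computation of the angles}

Let $f\in J\subset I$. The number $\det(z_J,z_I,z_f)$ is six times the signed volume of a simplex in the barycentric subdivision of $\Pi$. So
$$\nu=2|\Sigma|\cdot|\det(z_J,z_I,z_f)|$$
is a positive constant, independent of $f$, $J$ and $I$. We use $\varphi=2\nu t$ as the parameter from now on. It can be any real number.

\begin{theorem}\label{spectrum}
The factors of \ref{construction} form a quadrilateral. If the faces of $\Pi$ have $d$ sides, then the nonzero eigenvalues of $e_Pe_Qe_P$ are the nonzero numbers among
$$\frac{3+a}{6},\qquad \frac{1+\cos(\varphi+2\pi j/d)}{3},\qquad\frac13,$$
where $a$ runs over the adjacency eigenvalues of the edge graph of $\Pi$ and $j=0,\dots,d-1$.
\end{theorem}
\begin{proof}
Under (\ref{ltwo}), $e_P$ and $e_Q$ are the identity on $L^2(R)$ tensored with projections on $\ell^2(\mathcal G)$. The ranges of these projections have orthonormal bases corresponding to the elements $p(I,g)/\sqrt3$ and $q(J,g)/\sqrt2$. Basis vectors with different $g$ are orthogonal. For fixed $g$ the matrix of inner products between the two bases is $B_g/\sqrt6$, where $B_g$ has rows indexed by $\{I:g\in\Gamma_I\}$ and columns indexed by $\{J:g\in\Gamma_J\}$. Its $(I,J)$ entry is $b_{I,J}(g)$ if $J\subset I$, and is $0$ otherwise. So we must find the eigenvalues of the matrices $\frac16B_gB_g^*$.

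Write $g=w\gamma$, so that $go=wo$. If $w$ lies in no $W_J$, then $B_g$ has no columns. Three cases remain.

Suppose that $w=1$. Then $B_g$ is the incidence matrix of the edge graph of $\Pi$. This graph is trivalent, so we get the eigenvalues $(3+a)/6$.

Suppose that $w=r_f$. By \ref{parabolic} the rows and columns are the vertices and edges of the face $f$. Since $z_I$ and $z_J$ lie on the diagonal of $V$,
$$b_{I,J}(g)=\exp\big(it\,\Omega(z_J,z_I,r_fo)\big)=\exp\big(it\det(z_J,z_I,y)\big),\qquad y=\sum_{s\in\Sigma}r_f^s(0).$$
The vector $y\in\mathbb R^3$ is fixed by the stabilizer of $f$ in $G$, so it is a multiple of $z_f$. The linear functional which equals $1$ on $f$ takes the value $2$ at each $r_f^s(0)$. Hence $y=2|\Sigma|z_f$ and $b_{I,J}(g)=e^{\pm i\nu t}$. Number the vertices of $f$ cyclically as $I_0,\dots,I_{d-1}$, and let $J_j$ be the edge from $I_j$ to $I_{j+1}$. For one of the two directions of numbering, the sign is $+$ at every $(I_j,J_j)$ and $-$ at every $(I_{j+1},J_j)$. Then
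$$B_g=e^{i\nu t}1+e^{-i\nu t}C,\qquad B_gB_g^*=2+e^{i\varphi}C^*+e^{-i\varphi}C,$$
where $C$ is the cyclic shift of order $d$. This gives the second family of eigenvalues.

Suppose finally that $w\in W_J$ is neither $1$ nor one of the $r_f$. The product of the two generators of $W_J$ is such an element. By \ref{parabolic}, $B_g$ has the single column $J$, and its rows are the two endpoints of $J$. This gives the eigenvalue $1/3$.

The eigenvalue $1$ occurs only in the first case, once for each $g\in K$. So $[P\cap Q:R]=|K|=[N:R]$, and $P\cap Q=N$. In particular $Q\not\subset P$. An inclusion of index $3$ has no proper intermediate subfactors, so $P\vee Q=M$.
\end{proof}

\subsection{Example: The cube, and a continuous family at index 192}

For the cube we have $|X|=24$, $|W_I|=8$ and $|W_J|=4$, and the adjacency eigenvalues are $\pm3$ and $\pm1$. Let
$$\theta_0=\cos^{-1}\sqrt{2/3},$$
and note that $\theta_0<\pi/4$. From \ref{factors} and \ref{spectrum} we read off the following, which contains part (iii) of \ref{main}.

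\begin{proposition}\label{cube}
The quadrilaterals coming from the cube have $[M:N]=192$, $[M:P]=3$ and $[M:Q]=4$. The squared cosines of their angles are the nonzero numbers among
$$\frac23,\qquad\frac13,\qquad\frac{1\pm\cos\varphi}{3},\qquad\frac{1\pm\sin\varphi}{3}.$$
In particular every $\theta\in[\theta_0,\pi/2)$ is an angle of one of them.
\end{proposition}

\begin{remark}
The space $N'\cap M_1$, with the two $*$-algebra structures given by multiplication and comultiplication, determines the biprojections \cite{Bi}, and there are finitely many of these \cite{W}. So it accounts for only finitely many angles. It follows that irreducible hyperfinite subfactors of index $192$ realize uncountably many nonisomorphic structures of this kind.
\end{remark}

\subsection{Example: The tetrahedron, and a moving smallest angle}

In \ref{cube} the smallest angle is always $\theta_0$. This is the reason for considering the tetrahedron as well.

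\begin{proposition}\label{tetra}
Every $\theta\in[\theta_0,\pi/4]$ is the smallest angle of one of the quadrilaterals coming from the tetrahedron.
\end{proposition}
\begin{proof}
Here $d=3$ and the adjacency eigenvalues are $3$ and $-1$. By \ref{spectrum}, the squared cosines of the angles are $1/3$ and the nonzero numbers $(1+\cos(\varphi+2\pi j/3))/3$. For $0\le\varphi\le\pi/3$ the largest of them is $(1+\cos\varphi)/3$, which decreases from $2/3$ to $1/2$.
\end{proof}

\section{Angles between intermediate subfactors with arbitrary index}
\subsection{Two constructions with tensor powers}

Let $N\subset M$ be any irreducible finite-index inclusion, and let $n\geq2$. Realize $R$ as an infinite tensor power of $B(\ell^2(S_n))$, and let $S_n$ act on each tensor factor by conjugation by the regular representation. This action on $R$ is outer, and $R$ contains orthogonal nonzero projections $p_\sigma$, $\sigma\in S_n$, with $\tau(p_\sigma)=p_{\tau\sigma}$.

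Let $S_n$ act on
$$\tilde M=M^{\otimes n}\otimes R$$
by permuting the copies of $M$ and acting on $R$ as above. We use the same letter for a permutation and for the unitary which it induces on $L^2(\tilde M)$. If a subgroup $H\subset S_n$ preserves a factor $A\subset M^{\otimes n}$, then its action on $A\otimes R$ is outer, so $(A\otimes R)^H$ is a subfactor of index $|H|$.

\begin{lemma}\label{power}
For every subgroup $H\subset S_n$, the subfactor $\tilde N=(N^{\otimes n}\otimes R)^H$ of $\tilde M$ is irreducible with finite index.
\end{lemma}
\begin{proof}
The index is $|H|[M:N]^n$. An element of $\tilde N'\cap\tilde M$ commutes with $1\otimes R^H$, and $R^H\subset R$ is irreducible, so it has the form $x\otimes1$. For $a\in N^{\otimes n}$ the element $\sum_{\sigma\in H}\sigma(a)\otimes p_\sigma$ lies in $\tilde N$, so $x$ commutes with $a$. Thus $x\in(N'\cap M)^{\otimes n}=\mathbb C$.
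\end{proof}

For $\xi\in L^2(M)$, let $\xi^{(k)}\in L^2(\tilde M)$ be the tensor with $\xi$ in the $k$-th place and $1$ in all the others. We use the same notation for operators. The first construction turns an average of biprojections into an angle.

\begin{proposition}\label{average}
Let $A_1,\dots,A_n$ be intermediate subfactors of $N\subset M$ with intersection $N$. Put $T=\frac1n\sum_je_{A_j}$, and suppose that $\rho=\|T-e_N\|$ is positive. Let $H$ be generated by the cycle $(1\,2\,\cdots\,n)$, and let
$$\tilde P=\tilde M^H,\qquad \tilde Q=A_1\otimes\dots\otimes A_n\otimes R.$$
Then $\tilde P$ and $\tilde Q$ are intermediate subfactors of $\tilde N\subset\tilde M$, and their smallest angle is $\cos^{-1}\sqrt\rho$.
\end{proposition}
\begin{proof}
Both factors contain $\tilde N$. The operator $T$ has finite spectrum and its fixed vectors are $L^2(N)$. So $\rho<1$, and $T\xi=\rho\xi$ for some nonzero $\xi\perp L^2(N)$.

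Since $e_{\tilde P}=\frac1n\sum_{\sigma\in H}\sigma$, we have $e_{\tilde P}e_{\tilde Q}e_{\tilde P}=\tilde Te_{\tilde P}=e_{\tilde P}\tilde T$, where
$$\tilde T=\frac1n\sum_{\sigma\in H}\sigma e_{\tilde Q}\sigma^{-1}=\frac1n\sum_{j=1}^n e_{A_{1+j}}\otimes\dots\otimes e_{A_{n+j}}\otimes1$$
and the subscripts are read modulo $n$. For each $k$, the operator $\tilde T$ commutes with $e_N^{(k)}$ and satisfies $\tilde T\le T^{(k)}$. Decompose $L^2(\tilde M)$ into the joint eigenspaces of $e_N^{(1)},\dots,e_N^{(n)}$. Where all of these projections equal $1$ we have $\tilde T=1$. On any other joint eigenspace some $e_N^{(k)}$ vanishes, and there $\tilde T\le T^{(k)}\le\rho$. So the spectrum of $e_{\tilde P}e_{\tilde Q}e_{\tilde P}$ lies in $[0,\rho]\cup\{1\}$.

Finally $\tilde T\xi^{(k)}=(T\xi)^{(k)}=\rho\xi^{(k)}$. The vector $\sum_k\xi^{(k)}$ is nonzero and $H$-invariant, so $\rho$ is an eigenvalue.
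\end{proof}

The second construction divides angles, and only doubles the upper indices.

\begin{proposition}\label{divide}
Let $P$ and $Q$ be intermediate subfactors of $N\subset M$, let $n\ge3$ be odd, and let $H=S_n$. There are intermediate subfactors $\tilde P,\tilde Q$ of $\tilde N\subset\tilde M$ with
$$[\tilde M:\tilde P]=2[M:P],\qquad[\tilde M:\tilde Q]=2[M:Q],$$
such that if $\zeta\ne1$ is an eigenvalue of $U(P,Q)$, then every $n$-th root of $\zeta$ is an eigenvalue of $U(\tilde P,\tilde Q)$.
\end{proposition}
\begin{proof}
Let $\tau=(2\,3)(4\,5)\cdots(n-1\;\,n)$ and $\sigma=(1\,2)(3\,4)\cdots(n-2\;\,n-1)$, so that $\tau$ fixes $1$ and $\sigma$ fixes $n$. Put
$$\tilde P=(P\otimes M^{\otimes(n-1)}\otimes R)^\tau,\qquad \tilde Q=(M^{\otimes(n-1)}\otimes Q\otimes R)^\sigma.$$
These factors contain $\tilde N$ and have the stated indices. Their projections are $e_{\tilde P}=\frac12e_P^{(1)}(1+\tau)$ and $e_{\tilde Q}=\frac12e_Q^{(n)}(1+\sigma)$.

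Let $L=L^2(M)\ominus\mathbb C1$. The subspaces $L^{(1)},\dots,L^{(n)}$ are mutually orthogonal. For $\xi\in L$, the operator $2e_{\tilde P}-1$ sends $\xi^{(1)}$ to $((2e_P-1)\xi)^{(1)}$, and sends $\xi^{(k)}$ to $\xi^{(\tau k)}$ if $k\neq1$. Likewise $2e_{\tilde Q}-1$ sends $\xi^{(n)}$ to $((2e_Q-1)\xi)^{(n)}$, and sends $\xi^{(k)}$ to $\xi^{(\sigma k)}$ if $k\ne n$. So $\tilde U=U(\tilde P,\tilde Q)$ permutes the subspaces $L^{(k)}$ along the $n$-cycle
$$1\to2\to4\to\dots\to n-1\to n\to n-2\to\dots\to3\to1.$$
It applies $2e_P-1$ on leaving $L^{(1)}$ and $2e_Q-1$ on entering $L^{(n)}$. Hence $\tilde U^n\xi^{(1)}=(U(P,Q)\xi)^{(1)}$.

An eigenvector $\xi$ of $U(P,Q)$ for $\zeta\neq 1$ lies in $L$. If $\eta^n=\zeta$, then $\sum_{j=0}^{n-1}\eta^{-j}\tilde U^j\xi^{(1)}$ is a nonzero eigenvector of $\tilde U$ for $\eta$.
\end{proof}

\subsection{Determination of the angle values}

We can now finish the proof of the main theorem. In each case it is enough to find a pair of intermediate subfactors of an irreducible finite-index hyperfinite inclusion. Passing to the quadrilateral which they generate preserves the angles and does not increase the upper indices.

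\begin{proof}[Proof of \ref{main}]
(i) Let $\rho=\cos^2\theta$. Choose $n$ with $\rho n\ge18$ and $(1-\rho)n\ge3$, and let $l$ be the integer part of $\rho n-17.1$. Then
$$0\le l\le n-20,\qquad 17.1\le\rho n-l<18.1.$$
We have $\cos(\pi/4)<0.71$ and $\cos\theta_0>0.81$. So by \ref{tetra} there is a hyperfinite quadrilateral $N\subset P,Q\subset M$ whose smallest angle $\theta_1$ satisfies
$$10(1+\cos\theta_1)=\rho n-l.$$
Let the list $A_1,\dots,A_n$ consist of ten copies of $P$, ten copies of $Q$, $l$ copies of $M$, and $n-20-l$ copies of $N$. On the orthogonal complement of $L^2(N)$, the operator $T$ of \ref{average} equals $\frac1n\big(10(e_P+e_Q)+l\big)$. By \ref{twoproj}(iii),
$$\|T-e_N\|=\frac{10(1+\cos\theta_1)+l}{n}=\rho.$$
Therefore \ref{average} gives a pair whose smallest angle is $\theta$.

(ii) and (iii). If $\theta\ge\theta_0$ we use \ref{cube}. Suppose that $\theta<\theta_0$, and let $n$ be the least odd integer with $n\theta\ge\theta_0$. Then $n\ge3$ and
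$$\theta_0\le n\theta<\theta_0+2\theta<3\theta_0<\pi-\theta_0.$$
We claim that $\zeta=e^{2in\theta}\neq1$ is an eigenvalue of $U(P,Q)$ for one of the quadrilaterals of \ref{cube}. If $n\theta=\pi/2$ this follows from \ref{twoproj}(ii). Otherwise one of $n\theta$ and $\pi-n\theta$ lies in $[\theta_0,\pi/2)$, and it follows from \ref{twoproj}(i). Now \ref{divide} gives a pair $\tilde P,\tilde Q$ of indices $6$ and $8$ in $\tilde M$ such that $e^{2i\theta}$ is an eigenvalue of $U(\tilde P,\tilde Q)$. Thus $\theta\in\Ang(\tilde P,\tilde Q)$.
\end{proof}

\begin{corollary}\label{finite}
For every nonempty finite set $\Theta\subset(0,\pi/2)$, there is an irreducible finite-index quadrilateral of hyperfinite factors with $\Theta\subset\Ang(P,Q)$ whose smallest angle is $\min\Theta$.
\end{corollary}
\begin{proof}
For each $\theta\in\Theta$ take a quadrilateral with smallest angle $\theta$, and form the tensor product. The eigenvalues of $e_Pe_Qe_P$ are the products of eigenvalues for the tensor factors, and $1$ is an eigenvalue for each factor.
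\end{proof}

\section{Restrictions on the set of angles}
\subsection{A trace inequality}

Let $P$ and $Q$ be intermediate subfactors of any irreducible finite-index inclusion $N\subset M$. Fix $\theta\in\Ang(P,Q)$, and put $c=\cos\theta$ and $\kappa=1-c$.

Let $\mathcal H=L^2(P)\oplus L^2(Q)$. The operators on $\mathcal H$ which commute with the right action of $N$ form a corner of the algebra of $2\times2$ matrices over $M_1$, and we extend $\Tr$ to them by summing over the diagonal. Define $D:\mathcal H\to L^2(M)$ by $D(x,y)=x-y$, and let $\Delta=D^*D$. Thus
$$\Delta(x,y)=(x-e_Py,\;y-e_Qx).$$
The entries of $\Delta$ lie in $N'\cap M_1$, so its spectrum is finite. Let $F_\lambda$ be its spectral projections and let $d_\lambda=\Tr(F_\lambda)$. Sums over $\lambda$ or $\mu$ will run over the spectrum of $\Delta$.

For $0\leq\lambda<1$, the map $(x,y)\mapsto x$ is an isomorphism of right $N$-modules from the $\lambda$-eigenspace of $\Delta$ onto the $(1-\lambda)^2$-eigenspace of $e_Pe_Qe_P$. So the eigenvalues of $\Delta$ in $[0,1)$ are $0$ and the numbers $1-\cos\psi$ with $\psi\in\Ang(P,Q)$. Moreover
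\begin{equation}\label{masses}
d_0\ge1,\qquad\sum_{\lambda<1}(1-\lambda)^2d_\lambda=\Tr(e_Pe_Qe_P)\le[P:N].
\end{equation}

The spectral projection of $e_Pe_Qe_P$ for $c^2$ is a real polynomial in this operator with no constant term. Applying it to a suitable self-adjoint element of $M$, we obtain a self-adjoint $s\in P$ with $E_PE_Q(s)=c^2s$ and $\tr(s^2)=1$. Let $s'=c^{-1}E_Q(s)$. Then
$$E_Q(s)=cs',\qquad E_P(s')=cs,\qquad\tr(s'^2)=1,\qquad\tr(ss')=c.$$
Define a self-adjoint operator on $\mathcal H$ by $S(x,y)=(sx,s'y)$, and put
$$a(\lambda,\mu)=\Tr(F_\lambda SF_\mu S).$$
These numbers are nonnegative and symmetric in $\lambda$ and $\mu$.

\begin{lemma}\label{sumrules}
For each eigenvalue $\lambda$ of $\Delta$ we have:\\
(i) $\sum_\mu a(\lambda,\mu)=d_\lambda$.\\
(ii) $\sum_\mu(\mu-\lambda)\,a(\lambda,\mu)=\kappa(1-\lambda)d_\lambda$.\\
(iii) $\sum_\mu(\mu-\lambda)^2a(\lambda,\mu)\le\kappa(4\lambda+\kappa)d_\lambda$.
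\end{lemma}
\begin{proof}
Let $F^{jk}\in N'\cap M_1$ be the entries of $F_\lambda$. By \ref{factorize},
$$\Tr(F_\lambda S^2)=\Tr(F^{11}s^2)+\Tr(F^{22}s'^2)=d_\lambda,$$
which is (i). Since $s$ commutes with $e_P$ and $s'$ commutes with $e_Q$,
$$1-\Delta=\begin{pmatrix}0&e_Pe_Q\\ e_Qe_P&0\end{pmatrix},\qquad
S(1-\Delta)S=\begin{pmatrix}0&e_Pss'e_Q\\ e_Qs'se_P&0\end{pmatrix}.$$
We have $F^{21}=e_QF^{21}e_P$ and $F^{12}=e_PF^{12}e_Q$. So \ref{factorize} gives
\begin{align*}
\sum_\mu(1-\mu)a(\lambda,\mu)&=\Tr(F^{21}ss')+\Tr(F^{12}s's)\\
&=c\,\Tr(F^{21}+F^{12})=c\,\Tr(F_\lambda(1-\Delta))=c(1-\lambda)d_\lambda.
\end{align*}
Together with (i), this proves (ii).

Let $Z=\Delta S-S\Delta-\kappa S$. We have
$$(\Delta S-S\Delta)(x,y)=\big(e_P(s-s')y,\;-e_Q(s-s')x\big).$$
Since $E_P(s-s')=\kappa s$ and $E_Q(s-s')=-\kappa s'$, we also have
$$\kappa S(x,y)=\big(e_P(s-s')x,\;-e_Q(s-s')y\big).$$
Therefore
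$$Z(x,y)=-\big(e_P(s-s')(x-y),\;e_Q(s-s')(x-y)\big),$$
and so $Z^*Z\le2D^*(s-s')^2D$. Now $F_\mu ZF_\lambda=(\mu-\lambda-\kappa)F_\mu SF_\lambda$. The operator $DF_\lambda D^*$ lies in $N'\cap M_1$ and has trace $\lambda d_\lambda$, while $\tr((s-s')^2)=2\kappa$. Using \ref{factorize} once more,
$$\sum_\mu(\mu-\lambda-\kappa)^2a(\lambda,\mu)=\Tr(F_\lambda Z^*Z)\le2\Tr\big(DF_\lambda D^*(s-s')^2\big)=4\kappa\lambda d_\lambda.$$
By (i) and (ii), the left side of (iii) is then at most $\big(4\kappa\lambda+2\kappa^2(1-\lambda)-\kappa^2\big)d_\lambda$. This proves (iii), since $\lambda\ge0$.
\end{proof}

The next statement is an analogue of Yang's inequality for the Laplacian. It is deduced from the sum rules by the argument of \cite{HS}.

\begin{proposition}\label{yang}
For every real number $z$,
$$\sum_{\lambda<z}d_\lambda\,(z-\lambda)\big[(z-\lambda)(1-\lambda)-4\lambda-\kappa\big]\le0.$$
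\end{proposition}
\begin{proof}
Consider the sum
$$\sum_{\lambda<z}\sum_\mu(z-\lambda)(\mu-z)(\mu-\lambda)\,a(\lambda,\mu).$$
The terms with $\mu<z$ add up to zero, because the summand is antisymmetric in $\lambda$ and $\mu$. The other terms are nonnegative. On the other hand $(\mu-z)(\mu-\lambda)=(\mu-\lambda)^2-(z-\lambda)(\mu-\lambda)$, so by \ref{sumrules} the sum is at most
$$\kappa\sum_{\lambda<z}d_\lambda\,(z-\lambda)\big[4\lambda+\kappa-(z-\lambda)(1-\lambda)\big].$$
This quantity is therefore nonnegative, and $\kappa>0$.
\end{proof}

\subsection{Small angles}

\begin{proof}[Proof of \ref{restrict}]
(i) As in \cite{HH}, we turn \ref{yang} into a differential inequality for the function
$$\Phi(z)=\sum_{\lambda<z}d_\lambda(z-\lambda)^2,$$
which is continuously differentiable and is positive for $z>0$. Since $\lambda(z-\lambda)\le z^2/4$, the bracket in \ref{yang} is at least $5(z-\lambda)-4z-\kappa-z^2/4$. Hence $10\,\Phi(z)\le(4z+\kappa+z^2/4)\,\Phi'(z)$, and for $z>0$
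$$\frac{\Phi'(z)}{\Phi(z)}\ge\frac{10}{4z+\kappa+z^2/4}\ge\frac{10}{4z+\kappa}-\frac{5}{32}.$$
By (\ref{masses}) we have $\Phi(\kappa)\ge\kappa^2$ and $\Phi(1)\le[P:N]$. Integrating from $\kappa$ to $1$ and using $\kappa\le\theta^2/2$, we get
$$[P:N]\ge\kappa^2\Big(\frac{4+\kappa}{5\kappa}\Big)^{5/2}e^{-5/32}\ge\Big(\frac45\Big)^{5/2}e^{-5/32}\,\frac{\sqrt2}{\theta}>\frac{2}{3\theta}.$$

(ii) Take $z=1-\cos\theta'$ in \ref{yang}. Every eigenvalue $\lambda<z$ then satisfies $\lambda\le\kappa$. The bracket is a decreasing function of $\lambda$ on $[0,z]$, so if it were positive at $\lambda=\kappa$, every term of the sum would be positive. Hence $(z-\kappa)(1-\kappa)\le5\kappa$, which is the stated inequality. For the largest angle it reads $c^2\le5(1-c)$, and this forces $c<\sqrt3/2$.
\end{proof}

\begin{remark}
The bound in (i) is optimal up to the constant. Let a dihedral group of order $2n\geq6$ act outerly on $M$, let $N$ be its fixed-point algebra, and let $P$ and $Q$ be the fixed-point algebras of two generating reflections. Then $[P:N]=n$, and the eigenvalues of $U(P,Q)$ are the $n$-th roots of unity. So the smallest angle is $\pi/[P:N]$.
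\end{remark}

\begin{corollary}
The numbers which occur as angles of irreducible finite-index quadrilaterals are exactly those in $(0,\pi/2)$. For each $C\ge192$, the set of those which occur with $[M:N]\le C$ contains $[\theta_0,\pi/2)$ and is bounded away from $0$.
\end{corollary}
\begin{proof}
Combine \ref{main} with \ref{restrict}(i).
\end{proof}

\begin{remark}
By \ref{restrict}(ii), the inclusion $\Theta\subset\Ang(P,Q)$ in \ref{finite} cannot in general be replaced by equality. We do not know which finite sets are equal to $\Ang(P,Q)$ for some quadrilateral.
\end{remark}

\end{document}
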